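\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ldim}{\underline{\dim}\,}
\newcommand{\udim}{\overline{\dim}\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The sharp threshold for mode collapse in diffusion models\\ with relative score errors}
\author{Claude}
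\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diffusion model whose score has a fixed relative error $\delta<1$ can still produce samples on the data manifold. We determine how much of the data these samples cover. For arbitrary compactly supported data of dimension $m$ in $\R^d$, the usual reverse SDE, with the learned score multiplied by $1/(1-\delta^2)$, generates a law that has exactly the support of the data and has dimension at least $(m-\delta^2d)/(1-\delta^2)$. At finite resolution, polynomially many time steps suffice. Up to lower order terms, no algorithm that evaluates the score subexponentially many times can guarantee a larger dimension. Thus $\delta=\sqrt{m/d}$ is the threshold for complete mode collapse. Under the manifold hypothesis, we also find the worst-case dimension for each drift strength $\gamma$, up to $O(\sqrt{m\log m})$. The output has no atoms if $\delta<1-1/\gamma$, and can be purely atomic if $\delta>1-1/\gamma$. The proofs bound the loss of dimension by the energy that the drift spends per logarithmic scale.
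\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main Results}

A diffusion model turns noise into data by following a learned approximation of the score. Alieva, Iyer, Novikov and Ryzhik~\cite{AINR} recently proved that this approximation may be wrong by a fixed fraction at every noise level, and the samples will nevertheless land on the data manifold. Each sample is then realistic. The samples need not be diverse, however: a model that always returns the same image also lands on the data manifold. In this paper we find how much diversity survives such an error, and which sampler preserves the most.

Let $\rho_0$ be a probability measure on $\R^d$ with compact support $\cM$. We do not assume that $\cM$ is a manifold unless we say so. Write $\phi_v$ for the centered Gaussian density with covariance $vI$, and set
\[
\rho_\tau=\rho_0*\phi_{2\tau},\qquad s_\tau=\nabla\log\rho_\tau .
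\]
Given $\delta\in[0,1)$, we call a Borel vector field $\hat s$ a \emph{$\delta$-accurate score} if
\begin{equation}\label{e:rel}
|\hat s_\tau(x)-s_\tau(x)|\le\delta|s_\tau(x)|\qquad\text{for all }x\in\R^d,\ \tau>0 .
\end{equation}
This is the error model of~\cite{AINR}. Fix $T>0$, a drift strength $\gamma>0$ and a noise amplitude $\sigma>0$. We study the sampler
\begin{equation}\label{e:sde}
dX_t=\gamma\hat s_{T-t}(X_t)\,dt+\sigma\,dB_t,\qquad 0\le t<T,
\end{equation}
started from any law with a finite second moment. The drift grows at most linearly in $x$ on compact subintervals of $[0,T)$, so a weak solution exists and is unique in law~\cite[Propositions 5.3.6 and 5.3.10]{KS}. The usual reverse SDE has $\gamma=2$ and $\sigma=\sqrt2$, and the samplers in~\cite{AINR} have $\sigma^2=2(\gamma-1)$. We also study the Euler--Maruyama scheme with geometric steps,
\begin{equation}\label{e:euler}
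\hat X_{j+1}=\hat X_j+\gamma(1-\alpha)\tau_j\,\hat s_{\tau_j}(\hat X_j)+\sigma\sqrt{(1-\alpha)\tau_j}\,\xi_{j+1},\qquad \tau_j=T\alpha^j,
\end{equation}
where $\alpha\in(0,1)$ and the $\xi_j$ are independent standard Gaussians.

We denote by $\mu$ the law of the output $X_T=\lim_{t\to T}X_t$. It may be singular with respect to $\rho_0$, in which case total variation and relative entropy say nothing about it. We measure its diversity by its lower and upper Hausdorff dimensions,
\[
\ldim\mu=\inf\{\dim_HE:\mu(E)>0\},\qquad \udim\mu=\inf\{\dim_HE:\mu(E)=1\}.
\]
The dimension $m\in[0,d]$ of the data enters through the condition
\begin{equation}\label{e:frostman}
\rho_0(B(x,r))\le(Kr)^m\qquad\text{for all }x\in\R^d,\ r>0,
\end{equation}
with some $K\ge1$. A bounded density on a compact $m$-dimensional manifold satisfies~\eqref{e:frostman}, and so do many fractal measures. Put
\[
D_*=\frac{m-\delta^2d}{1-\delta^2},\qquad \gamma_*=\frac{2}{1-\delta^2}.
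\]
Informally, we prove the following.
\begin{enumerate}
\item For all data satisfying~\eqref{e:frostman}, the sampler with $\gamma=\gamma_*$ and $\sigma=\sqrt2$ reaches every part of $\cM$ and retains at least $D_*$ dimensions.
\item No efficient algorithm can guarantee substantially more than $D_*$ dimensions. Once $\delta$ exceeds $\sqrt{m/d}$, every such algorithm can be made to collapse to one point, or else to miss the data.
\item On any data manifold, the worst-case dimension of the output of~\eqref{e:sde} is given, to leading order, by an explicit function of $\gamma$, $\delta$, $m$ and $d$.
\end{enumerate}
Realism and diversity therefore tolerate very different errors. For ImageNet, the estimates in~\cite{Pope} give $m\approx40$ and $d\approx1.5\times10^5$. With these values, staying on the support tolerates any relative error below $100\%$, while the worst-case threshold for collapse is below $2\%$.

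\subsubsection{Dimension recovery for arbitrary data}

We begin in continuous time.

\begin{theorem}\label{t:main}
Let $\rho_0$ be any compactly supported probability measure, and let $\hat s$ be $\delta$-accurate.
\begin{enumerate}
\item For all $\gamma,\sigma>0$, the limit $X_T$ exists almost surely and $\supp\mu=\cM$.
\item Assume~\eqref{e:frostman}, $\sigma=\sqrt2$ and $\gamma(1-\delta)>1$. Then
\begin{equation}\label{e:Lambda}
\ldim\mu\ge d-\Lambda(d-m),\qquad\text{where}\quad \Lambda=\max_{x=\gamma(1\pm\delta)}\frac{x^2}{4(x-1)} .
\end{equation}
In particular, if $\gamma=\gamma_*$, then $\Lambda=1/(1-\delta^2)$ and $\ldim\mu\ge D_*$.
\item Let $\sigma=\sqrt2$ and $\omega=|\gamma/2-1|+\gamma\delta/2$. Suppose that $z\in\cM$ satisfies $\rho_0(B(z,r))\ge cr^{m'}$ for some $c>0$, $m'\ge0$ and all $r\le1$. Then
\[
\limsup_{r\to0}\frac{\log\mu(B(z,r))}{\log r}\le\bigl((1+\omega)\sqrt{m'}+\omega\sqrt d\bigr)^2 .
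\]
\end{enumerate}
\end{theorem}

The first and third assertions say that no mode is dropped. The second says that no small set receives positive mass. For the usual sampler $\gamma=2$ and $\delta<1/2$, it shows that at most $\delta^2(d-m)/(1-2\delta)$ dimensions are lost.

The dimension $D_*$ is already visible at finite resolution, after polynomially many steps.

\begin{theorem}\label{t:euler}
For every $\delta\in[0,1)$ there is $C_\delta$ with the following property. Suppose that $\rho_0$ is supported in the closed unit ball and satisfies~\eqref{e:frostman}, and that $\hat s$ is $\delta$-accurate. Let $\eta,r\in(0,1)$ and $N\in\mathbb N$ satisfy
\begin{equation}\label{e:ell}
\ell:=\log(1/r)\ge C_\delta\bigl(d\log(2K)/\eta\bigr)^3,\qquad N\ge\ell^6 .
\end{equation}
Run~\eqref{e:euler} with $T=1$, $\hat X_0=0$, $\gamma=\gamma_*$, $\sigma=\sqrt2$ and $\alpha^N=r^2/\ell^3$. Then
\[
\P\bigl(\dist(\hat X_N,\cM)>r\bigr)\le\eta\qquad\text{and}\qquad\P(\hat X_N\in A)\le\eta
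\]
for every union $A$ of at most $r^{-(D_*-\eta)}$ balls of radius $r$.
\end{theorem}

\subsubsection{A barrier for all algorithms}

An \emph{$N$-query algorithm} is a randomized procedure that evaluates $\hat s$ at no more than $N$ adaptively chosen pairs $(\tau,x)$ and returns a point $Y\in\R^d$. It may know $d$, $m$ and $\delta$, but it has no other access to $\rho_0$. This class contains the ODE and SDE solvers of every order, with any noise schedule and any corrector steps.

\begin{theorem}\label{t:barrier}
Let $0<\delta<1$, and let $1\le k\le m<d$ be integers with $m-k>D_*$. Let $U$ be the span of the first $m-k$ coordinate vectors. For every $N$-query algorithm there are an $m$-dimensional cube $\cM$ inscribed in the unit ball, and a $\delta$-accurate score for the uniform measure on $\cM$, such that
\begin{equation}\label{e:barrier}
\P\Bigl(\dist(Y,U)\le\frac{\dist(Y,\cM)}{\sqrt{1-\delta^2}}\Bigr)\ge1-(N+1)\exp\Bigl(-\tfrac12\bigl(\delta\sqrt{d-m+k}-\sqrt k\bigr)^2\Bigr).
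\end{equation}
\end{theorem}

\begin{remark}
If $\delta>\sqrt{m/d}$, we may take $k=m$ and $U=\{0\}$. Then, with high probability, an output that is close to the data is close to the origin, unless $N$ is of order $\exp(\frac12(\delta\sqrt d-\sqrt m)^2)$ or larger.

More generally, fix $\delta$ and $\eps>0$ and let $d\to\infty$. If $m-k\ge D_*+\eps d$, the exponential in~\eqref{e:barrier} is $e^{-\Omega(d)}$. Hence no algorithm with $e^{o(d)}$ queries can both stay near the data and guarantee more than $\max\{D_*,0\}+o(d)$ dimensions. The uniform measure on the cube satisfies~\eqref{e:frostman} with $K=3$, so Theorem~\ref{t:euler} applies to it and attains $D_*-\eta$ with polynomially many queries. In this sense the choice $\gamma=\gamma_*$ is optimal among all efficient algorithms.
\end{remark}

\subsubsection{The worst case under the manifold hypothesis}

For the next two results we make the following assumption.
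\begin{itemize}
\item[(M)] $\cM$ is a compact $C^2$ submanifold without boundary, of dimension $1\le m<d$, and $\rho_0$ has a continuous positive density with respect to its volume measure.
\end{itemize}

\begin{theorem}\label{t:manifold}
Assume \textup{(M)}, and let $\gamma,\sigma>0$ and $0<\delta<1$. When $\delta<1-1/\gamma$, define
\begin{equation}\label{e:Delta}
\Delta=\frac{d-m}{2}\Bigl(\gamma-1-\sqrt{(\gamma-1)^2-\gamma^2\delta^2}\Bigr).
\end{equation}
\begin{enumerate}
\item If $\delta<1-1/\gamma$, then for every $\delta$-accurate score, $\mu$ has no atoms and $\ldim\mu\ge m-\Delta$.
\item If $\delta<1-1/\gamma$, then there is a $\delta$-accurate score for which
\[
\udim\mu\le\max\{m-\Delta,0\}+C\sqrt{m\log(2m)} .
\]
If also $\Delta>m$, there is one for which $\udim\mu\le C\Delta^2e^{-c(\Delta-m)^2/\Delta}$. The constants $c,C>0$ depend only on $\gamma$.
\item If $\delta>1-1/\gamma$, then there is a $\delta$-accurate score for which $\mu$ is purely atomic.
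\end{enumerate}
\end{theorem}

\begin{remark}
The condition $\delta<1-1/\gamma$ is a hypothesis of the continuous time theorem in~\cite{AINR}. By Theorem~\ref{t:main}, it is not needed to recover the support. Theorem~\ref{t:manifold} shows that it marks a different transition, beyond which every sample can be an exact copy of a point from a fixed countable list. As $\gamma\to1$, the samplers of~\cite{AINR} approach the probability flow ODE, and this tolerance tends to zero.
\end{remark}

\begin{remark}
The bracket in~\eqref{e:Delta} is the smaller root of $x^2-2(\gamma-1)x+\gamma^2\delta^2$. At the point $x=2\delta^2/(1-\delta^2)<\gamma-1$, this polynomial equals $\delta^2(\gamma-\gamma_*)^2$. Hence $m-\Delta\le D_*$, with equality only for $\gamma=\gamma_*$.
\end{remark}

Finally, we allow large time steps by keeping the ratio $\alpha$ fixed, as in~\cite{AINR}.

\begin{theorem}\label{t:fixed}
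Assume \textup{(M)}, let $\gamma,\sigma>0$, and let $\hat s$ be $\delta$-accurate. Set $\beta=1-\gamma(1-\alpha)/2$ and $\bar\delta=\delta(1-\beta)$, and suppose that $|\beta|+\bar\delta<\sqrt\alpha$. Then the iterates~\eqref{e:euler} converge almost surely to a point of $\cM$, whose law $\mu_\alpha$ satisfies
\begin{equation}\label{e:fixed}
\ldim\mu_\alpha\ge m-m\,\frac{\log(1+(d-m)\Theta/m)}{\log(1/\alpha)},\qquad
\Theta=\max_{0\le x\le\bar\delta}\frac{\bar\delta^2-x^2}{\alpha-(|\beta|+x)^2}.
\end{equation}
If $\gamma=\gamma_*$, then every $\alpha\in(\delta^2,1)$ is allowed, and this lower bound is positive exactly when $\delta<\sqrt{m/d}$.
\end{theorem}

We do not know whether~\eqref{e:fixed} is sharp, and we do not treat the borderline case $\delta=1-1/\gamma$ of Theorem~\ref{t:manifold}. All our negative results concern the worst case. The scores that realize them are Borel fields, and we do not claim that training produces them.

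\subsection{Literature overview}

\subsubsection{General diffusion models}

Diffusion models~\cite{HJA,Song} are based on the time reversal formula of~\cite{Anderson}. The standard guarantees~\cite{Chen,Benton} bound the sampling error by a time integral of the squared $L^2$ score error. For singular data and a fixed relative error, this integral diverges. Giapitzakis et al.~\cite{GMRR} improve the dependence on the time horizon under Poincar\'e-type conditions, for small absolute errors. Xun and Price~\cite{XP} and Wang and Zhang~\cite{WZ} prove polynomial query lower bounds for accurate sampling with small $L^2$ errors. Our results concern errors that are too large for accurate sampling.

The description of memorization as a loss of dimension is due to Ross et al.~\cite{Ross} and Achilli et al.~\cite{Achilli}. Multiplying the learned score by a constant is a known heuristic, used to lower the temperature in~\cite{DN} and to reduce exposure bias in~\cite{Ning}. To our knowledge, the factor $1/(1-\delta^2)$ and its optimality are new.

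\subsubsection{Comparison to closely related work}

The closest work is~\cite{AINR}, from which we take the setting. Its theorems bound the distance from the sampler to a smooth data manifold, for $\gamma\ge2$ and $\delta<1-1/\gamma$ in continuous time, and for $|\beta|+\bar\delta<1$ in discrete time. They give the inclusion $\supp\mu\subseteq\cM$, and leave open how $\mu$ is distributed on $\cM$. Their continuous time proof uses a negative power of $\rho_{T-t}$ as a Lyapunov function. We use that function in Section~\ref{s:discrete}, and its logarithm is the starting point of our energy estimate.

Pidstrigach~\cite{Pid} proves equality of supports under an exponential integrability condition on the error. This makes the output equivalent to the data, so no dimension can be lost. De Bortoli~\cite{DB} obtains Wasserstein bounds for small errors. Robustness of the support is studied for infinitesimal errors in~\cite{CdC} and under guidance in~\cite{CWC}. Li et al.~\cite{LSHH} show that the geometry of the data tolerates larger score errors than its density does. Shen, Hsieh and He~\cite{SHH} propose coverage of the manifold as the goal of generation. They prove it for an SDE--ODE sampler whose score is accurate at large noise and comes from a class of distance potentials at small noise. We impose no structure on the error beyond~\eqref{e:rel}. We are not aware of earlier sharp bounds on the dimension of the generated law in terms of the score error.

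Several classical ideas enter the proofs. The relation between drift energy and entropy goes back to F\"ollmer~\cite{Fol} (see also~\cite{Lehec}), and the relation between likelihood ratios and dimension to Billingsley~\cite{Bil}. Hiding a random subspace from an algorithm is a standard device of oracle complexity, in the tradition of~\cite{NY}. We convert path dependent errors into vector fields by the mimicking theorem~\cite{Gyo,BS}.

\subsection*{Plan of this paper}

Section~\ref{s:cont} proves Theorem~\ref{t:main}, and Section~\ref{s:discrete} proves Theorems~\ref{t:euler} and~\ref{t:barrier}. Sections~\ref{s:manifold} and~\ref{s:fixed} prove Theorems~\ref{t:manifold} and~\ref{t:fixed}. The lemmas stated along the way are established in Sections~\ref{s:soft}--\ref{s:steer}. The last of these sections constructs the worst-case scores on a manifold.

\subsection*{Tool and computational resource disclosure}

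This paper, including its proofs, was produced by an AI system. No numerical experiments or proof assistants were used.

\section{Dimension recovery in continuous time}\label{s:cont}

Throughout the paper we write
\[
\tau=T-t,\qquad u=\log(T/\tau),\qquad du=dt/\tau,
\]
and we abbreviate $s_\tau(X_t)$ to $s$. In statements about trajectories, $O$ and $o$ refer to $t\to T$, and the implied constants may be random. We allow errors that depend on the past. A \emph{controlled process} is a solution of
\[
dX_t=\gamma S_t\,dt+\sigma\,dB_t,\qquad |S_t-s|\le\delta|s|,
\]
with $S$ progressively measurable. The sampler~\eqref{e:sde} is one example. We will often use that, for a continuous local martingale $M$ on $[0,T)$ and any $\eta>0$,
\begin{equation}\label{e:mart}
\sup_{t<T}\bigl(|M_t|-\eta\langle M\rangle_t\bigr)<\infty\quad\text{almost surely}.
\end{equation}
This holds because $\exp(\pm2\eta M-2\eta^2\langle M\rangle)$ are positive supermartingales.

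\subsection{Three lemmas}

Define a smoothed squared distance to the data by
\[
F_\tau(x)=-4\tau\log\int e^{-|x-z|^2/(4\tau)}\,\rho_0(dz),\qquad\text{so that}\qquad \rho_\tau=(4\pi\tau)^{-d/2}e^{-F_\tau/(4\tau)} .
\]
Restricting the integral to a ball gives
\begin{equation}\label{e:Fupper}
F_\tau(x)\le(|x-z|+r)^2-4\tau\log\rho_0(B(z,r)).
\end{equation}
Let $\nu$ be the probability measure proportional to $e^{-|x-z|^2/(4\tau)}\rho_0(dz)$. Denote its mean by $\zeta=\zeta_\tau(x)$ and its covariance by $\Sigma=\Sigma_\tau(x)$, and put
\[
Q=\int|x-z|^2\,\nu(dz)=|x-\zeta|^2+\tr\Sigma .
\]

\begin{lemma}\label{l:F}
We have
\begin{equation}\label{e:Fid}
\nabla F=-4\tau s=2(x-\zeta),\quad \nabla\zeta=\frac{\Sigma}{2\tau},\quad \tau\partial_\tau F=F-Q,\quad \dist(x,\cM)^2\le Q\le F .
\end{equation}
In particular, $F$ is nondecreasing in $\tau$, $\nabla^2F\le2I$, and $\sqrt F$ is $1$-Lipschitz in $x$. With $G=1+F/\tau$ and an absolute constant $C$,
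\begin{equation}\label{e:sder}
|s|\le(G/\tau)^{1/2},\qquad \|\nabla s\|\le CG/\tau,\qquad |\partial_\tau s|\le C(G/\tau)^{3/2}.
\end{equation}
\end{lemma}

The function $F$ is a Lyapunov function for every choice of the parameters.

\begin{lemma}\label{l:conv}
Let $\gamma,\sigma>0$ and $\delta<1$. There are $\kappa,C>0$ such that every controlled process converges almost surely, satisfies $\dist(X_t,\cM)=O(\tau^{\kappa/2})$, and obeys
\begin{equation}\label{e:disp}
\E\bigl[\,|X_T-X_t|\bigm|\cF_t\bigr]\le C\sqrt{F_\tau(X_t)+\tau}.
\end{equation}
\end{lemma}

The third lemma says that removing one dimension costs one unit of energy per logarithmic scale.

\begin{lemma}\label{l:energy}
Let $dW_t=g_t\,dt+\sigma\,dB_t$ in $\R^k$, with $g$ progressively measurable and locally square integrable on $[0,T)$. Define the energy rate
\[
\cE(W)=\limsup_{t\to T}\frac1{\sigma^2u}\int_0^t|g|^2\,dt' .
\]
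Almost surely on $\{\cE(W)<\infty\}$, the limit $W_T$ exists and $|W_T-W_t|=O(\sqrt{\tau u})$. Moreover, for every set $E\subseteq\R^k$,
\[
\dim_HE\ge k-\cE(W)\qquad\text{almost surely on }\{\cE(W)<\infty,\ W_T\in E\}.
\]
\end{lemma}

Lemmas~\ref{l:F} and~\ref{l:conv} are proved in Section~\ref{s:soft}, and Lemma~\ref{l:energy} in Section~\ref{s:energy}.

\subsection{Proof of Theorem~\ref{t:main}}

\begin{proof}[Proof of the first assertion]
Lemma~\ref{l:conv} gives convergence and $\supp\mu\subseteq\cM$. Fix $z\in\cM$ and $r>0$. By~\eqref{e:Fupper}, we have $F_\tau+\tau\le5r^2$ on $B(z,r)$ if $\tau$ is small. By the Girsanov theorem, $X_t\in B(z,r)$ with positive probability. Now~\eqref{e:disp} and Markov's inequality give $\mu(B(z,C'r))>0$, with $C'$ independent of $r$.
\end{proof}

\begin{proof}[Proof of the second assertion]
The heat equation reads $\partial_\tau\log\rho_\tau=\nabla\cdot s+|s|^2$. Since $\sigma^2=2$, the divergence cancels in It\^o's formula, and
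\begin{equation}\label{e:logrho}
d\log\rho_\tau(X_t)=\bigl(\gamma S\cdot s-|s|^2\bigr)\,dt+\sqrt2\,s\cdot dB_t .
\end{equation}
We claim that
\begin{equation}\label{e:ball}
\gamma S\cdot s-|s|^2\ge\frac{\gamma^2}{4\Lambda}|S|^2\qquad\text{whenever }|S-s|\le\delta|s| .
\end{equation}
Indeed, the inequality is equivalent to $|\gamma S-2\Lambda s|^2\le4\Lambda(\Lambda-1)|s|^2$. On the ball $|S-s|\le\delta|s|$, the left side is largest at one of the points $S=(1\pm\delta)s$. At those two points,~\eqref{e:ball} follows from the definition of $\Lambda$.

On the other hand,~\eqref{e:frostman} gives
\begin{equation}\label{e:sup}
(4\pi\tau)^{d/2}\rho_\tau(x)=\int_0^\infty\rho_0\bigl(B(x,2\sqrt{\tau v})\bigr)e^{-v}\,dv\le(2K\sqrt\tau)^m\,\Gamma(1+m/2).
\end{equation}
Thus $\log\rho_\tau\le(d-m)u/2+C$. We integrate~\eqref{e:logrho} and use~\eqref{e:ball}, \eqref{e:mart} and $|s|\le|S|/(1-\delta)$. For every $\eta>0$ this yields
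\[
\Bigl(\frac{\gamma^2}{4\Lambda}-\eta\Bigr)\int_0^t|S|^2\,dt'\le\frac{d-m}2\,u+O(1).
\]
Hence $\cE(X)\le\Lambda(d-m)$ almost surely, and Lemma~\ref{l:energy} proves~\eqref{e:Lambda}.
\end{proof}

\begin{remark}
For $\gamma=\gamma_*$, the two sides of~\eqref{e:ball} differ by exactly $\Lambda(\delta^2|s|^2-|S-s|^2)$. The same proof therefore gives $\ldim\mu\ge D_*$ if the relative error is controlled only on average along the trajectory, in the sense that $\int_0^t|S-s|^2\le\delta^2\int_0^t|s|^2+o(u)$ almost surely.
\end{remark}

\begin{proof}[Proof of the third assertion]
We may condition on $X_0=x_0$, since the constants below are uniform for $x_0$ in a bounded set. Let $\Q$ be the law of the Brownian bridge from $x_0$ to $z$,
\[
dX_t=2v\,dt+\sqrt2\,dB_t,\qquad v=\frac{z-X_t}{2\tau}.
\]
Then $\E_\Q|X_t-z|^2=2d\tau+O(\tau^2)$, so $\E_\Q\int_0^t|v|^2=\frac d2u+O(1)$. By~\eqref{e:Fupper} with $r=\sqrt\tau$,
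\[
\E_\Q\log\rho_\tau(X_t)\ge\tfrac12(d-m')u-O(1).
\]
Under $\Q$, the drift in~\eqref{e:logrho} is $2v\cdot s-|s|^2=|v|^2-|v-s|^2$. Consequently $\E_\Q\int_0^t|v-s|^2\le m'u/2+O(1)$. Since
\[
|v-\tfrac\gamma2\hat s|\le|v-s|+\omega|s|\le(1+\omega)|v-s|+\omega|v|,
\]
the relative entropy $H_t$ of $\Q$ with respect to the law of~\eqref{e:sde} on $[0,t]$ satisfies
\[
H_t=\E_\Q\int_0^t|v-\tfrac\gamma2\hat s|^2\,dt'\le\bigl((1+\omega)\sqrt{m'}+\omega\sqrt d\bigr)^2\,\frac u2+o(u).
\]
The event $A=\{|X_t-z|\le\sqrt{\tau u}\}$ has $\Q(A)\to1$, and the data processing inequality gives $\Q(A)\log(1/\P(A))\le H_t+\log2$. On $A$ we have $F_\tau(X_t)\le C\tau u$. Therefore~\eqref{e:disp} implies $\mu(B(z,r))\ge\P(A)/2$ for $r=C'\sqrt{\tau u}$. As $\log(1/r)\sim u/2$, the assertion follows.
\end{proof}

\section{The discrete algorithm and its optimality}\label{s:discrete}

\subsection{Proof of Theorem~\ref{t:euler}}

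The field $\hat s$ may be discontinuous, so the scheme~\eqref{e:euler} need not approximate~\eqref{e:sde}. We compare it instead with a different controlled process.

\begin{proof}[Proof of Theorem~\ref{t:euler}]
In this proof, $C$ depends only on $\delta$. Put $t_j=1-\tau_j$ and $h=1-\alpha$. Then $u\le5\ell$ on $[0,t_N]$ and $h\le5\ell^{-5}\le1/2$. Let $X$ be the controlled process with $X_0=0$ for which $S_t$, $t\in[t_j,t_{j+1})$, is the point nearest to $\hat s_{\tau_j}(X_{t_j})$ in the closed ball with center $s$ and radius $\delta|s|$. It exists by the Girsanov theorem, and~\eqref{e:rel} gives
\begin{equation}\label{e:proj}
|S_t-\hat s_{\tau_j}(X_{t_j})|\le2\,|s_\tau(X_t)-s_{\tau_j}(X_{t_j})| .
\end{equation}

\textbf{Step 1. Moments.} Let $p=\gamma_*(1-\delta)-1>0$. The drift in~\eqref{e:logrho} is at least $p|s|^2$, so $\rho_\tau(X_t)^{-p}$ is a supermartingale. Since $F_1(0)\le1$, this gives
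\[
\E\exp\bigl(pF_\tau(X_t)/(4\tau)\bigr)\le e^{p/4}\tau^{-pd/2}.
\]
Hence $G_t=1+F_\tau(X_t)/\tau$ satisfies $\|G_t\|_{L^6}\le Cd\ell$ on $[0,t_N]$. In particular,
\begin{equation}\label{e:near}
\P\bigl(\dist(X_{t_N},\cM)>r\bigr)\le Cd\ell\,\tau_N/r^2=Cd/\ell^2\le\eta/2 .
\end{equation}
Taking expectations in~\eqref{e:logrho} and using $F\ge0$ also gives $\E\int_0^{t_N}|s|^2\le Cd\ell$.

\textbf{Step 2. Comparison with the scheme.} For $t\in[t_j,t_{j+1})$, let $w=|X_t-X_{t_j}|/\sqrt\tau$. By Step~1 and~\eqref{e:sder}, we have $\|w\|_{L^6}\le C\sqrt{hd\ell}$. Changing first the noise level and then the position, Lemma~\ref{l:F} gives
\[
|s_\tau(X_t)-s_{\tau_j}(X_{t_j})|\le C\tau^{-1/2}\bigl(hG_{t_j}^{3/2}+(G_{t_j}+w^2)w\bigr).
\]
The second moment of the right side is at most $Ch(d\ell)^3/\tau$. The continuous interpolation of~\eqref{e:euler} is the process with the frozen drift $\gamma\hat s_{\tau_j}(X_{t_j})$. By~\eqref{e:proj} and the Girsanov theorem, the relative entropy of the law of $X$ with respect to the law of this interpolation is at most $Chd^3\ell^4\le Cd^3/\ell$. By Pinsker's inequality and~\eqref{e:ell}, the laws of $X_{t_N}$ and $\hat X_N$ differ by at most $\eta/2$ in total variation.

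\textbf{Step 3. Anticoncentration.} Recall that $\gamma_*=2\Lambda$. The density $\cZ$ of the law of $X$ on $[0,t_N]$ with respect to the law of $\sqrt2B$ satisfies
\[
\log\cZ=\Lambda^2\int|S|^2\,dt+\sqrt2\Lambda\int S\cdot dB
\le\Lambda\log\frac{\rho_{\tau_N}(X_{t_N})}{\rho_1(0)}+\sqrt2\Lambda\int(S-s)\cdot dB ,
\]
where we used~\eqref{e:logrho} and~\eqref{e:ball}. By Step~1, the last term is at most $C\sqrt{d\ell/\eta}$ outside an event of probability $\eta/4$. By~\eqref{e:sup} and $d\le\ell$, the quotient inside the logarithm is at most $r^{-(d-m)}(K\ell)^{Cd}$. The density of $\sqrt2B_{t_N}$ is at most one, and the volume of $A$ is at most $(2r)^dr^{\eta-D_*}$. Since $D_*=d-\Lambda(d-m)$, we conclude that
\[
\P(X_{t_N}\in A)\le\frac\eta4+\exp\Bigl(-\eta\ell+Cd\log(K\ell)+C\sqrt{d\ell/\eta}\Bigr)\le\frac\eta2,
\]
provided $C_\delta$ is large. Together with~\eqref{e:near} and Step~2, this proves the theorem.
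\end{proof}

\subsection{Proof of Theorem~\ref{t:barrier}}

We hide $k$ of the directions of the cube, and answer almost all queries with a field that does not depend on them.

\begin{proof}[Proof of Theorem~\ref{t:barrier}]
Let $O$ be uniformly distributed among the orthogonal maps that fix $U$ pointwise. Let $\cM$ be the image under $O$ of $[-m^{-1/2},m^{-1/2}]^m\times\{0\}$. Its span is $U\oplus V$, where $V$ is a uniformly random $k$-dimensional subspace of $U^\perp$. Let $P_V$ be the orthogonal projection onto $V$, and decompose vectors as $x=x'+x''\in U\oplus U^\perp$.

Since $\rho_0$ is a product measure, the component $s'$ of the score does not depend on $O$. The other component is $s''=(\zeta''-x'')/(2\tau)$. A one-dimensional Gaussian with mean $a$, conditioned to lie in a symmetric interval, has its mean between $0$ and $a$. Applying this along each edge of the cube gives $|\zeta''|\le|P_Vx|$. Define
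\[
s^\circ=s'-(1-\delta^2)\frac{x''}{2\tau},\qquad \mathcal C=\{x:|P_Vx|\le\delta|x''|\}.
\]
On the cone $\mathcal C$ we have
\[
4\tau^2\bigl(|s^\circ-s|^2-\delta^2|s''|^2\bigr)=|\zeta''-\delta^2x''|^2-\delta^2|\zeta''-x''|^2=(1-\delta^2)\bigl(|\zeta''|^2-\delta^2|x''|^2\bigr)\le0 .
\]
Thus the field $\hat s$ that equals $s^\circ$ on $\mathcal C$ and $s$ elsewhere is $\delta$-accurate.

Put $n=d-m$, $p=k/(n+k)$ and $q=\delta^2$. The hypothesis $m-k>D_*$ is equivalent to $p<q$. For a fixed $x$, the probability that $x\notin\mathcal C$ is at most $\P((1-q)\chi_k^2-q\chi_n^2>0)$, with independent chi-squared variables. The Chernoff bound with parameter $(q-p)/(2q(1-q))$ bounds this by
\[
\Bigl(\frac qp\Bigr)^{k/2}\Bigl(\frac{1-q}{1-p}\Bigr)^{n/2}\le\exp\Bigl(-\frac{n+k}2(\sqrt q-\sqrt p)^2\Bigr).
\]
In the last step we bounded the relative entropy of two Bernoulli laws below by their squared Hellinger distance. The right side is the exponential in~\eqref{e:barrier}.

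Run the algorithm with the field $s^\circ$. Its query points and its output are independent of $O$. By a union bound and averaging, there is a fixed $O$ for which all of them lie in $\mathcal C$ with probability at least the right side of~\eqref{e:barrier}. On this event, the run with $\hat s$ is identical to the run with $s^\circ$, and
\[
\dist(Y,\cM)^2\ge|Y''|^2-|P_VY|^2\ge(1-\delta^2)\dist(Y,U)^2 .\qedhere
\]
\end{proof}

\section{The worst case on a manifold}\label{s:manifold}

In this section we assume (M) and write
\[
n=d-m,\qquad a=\gamma-1,\qquad b=\gamma\delta .
\]
The condition $\delta<1-1/\gamma$ then reads $b<a$. Let $P_z$ be the orthogonal projection onto the tangent space $T_z\cM$, and let $\pi(x)$ be a nearest point of $\cM$ to $x$, chosen measurably. Since $\cM$ is compact and $C^2$, for $z,z'\in\cM$ and $x\in\R^d$ we have
\begin{equation}\label{e:geom}
\|P_z-P_{z'}\|\le C|z-z'|,\qquad |\pi(x)-z-P_z(x-z)|\le C|x-z|^2 .
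\end{equation}
The function $\dist(\cdot,\cM)^2$ is $C^2$ near $\cM$~\cite{Foote}. Its gradient is $2(x-\pi(x))$, and its Hessian at $z\in\cM$ is $2(I-P_z)$.

We need a version of the familiar expansion of the score near the manifold; compare~\cite{Pid,AINR}. It is proved in Section~\ref{s:soft}.

\begin{lemma}\label{l:tube}
As $\tau+\dist(x,\cM)\to0$, we have $2\tau s_\tau(x)=\pi(x)-x+o(\sqrt\tau)$, uniformly in $x$.
\end{lemma}

The two constructions below are carried out in Section~\ref{s:steer}.

\begin{lemma}\label{l:steer}
Let $0<b<a$ and $\eps\in(0,1)$, and let $k$ be an integer with $0\le k\le\min\{m,(1-\eps)\Delta\}$. There is a $\delta$-accurate score for which
\[
\udim\mu\le m-k+C(m+\Delta)^2e^{-c\eps^2\Delta},
\]
where $c,C>0$ depend only on $\gamma$.
\end{lemma}

\begin{lemma}\label{l:atoms}
If $b>\max\{a,0\}$, there is a $\delta$-accurate score for which $X_T$ lies almost surely in a fixed countable set.
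\end{lemma}

\subsection{The tangential energy}

The available error is proportional to the distance from $\cM$. A part of it can be spent on keeping that distance large, and the remainder on moving along $\cM$. The quantity $\Delta$ comes from the most harmful division between these two uses.

For a controlled process, define $y$, $R$ and $f$ by
\[
y=\frac{X_t-\pi(X_t)}{\sqrt\tau},\qquad R=|y|^2,\qquad 2\sqrt\tau\,\gamma S_t=-\gamma y+f .
\]
By Lemmas~\ref{l:conv} and~\ref{l:tube}, we have $2\sqrt\tau s=-y+o(1)$, and so $|f|\le b|y|+o(1)$. Apply It\^o's formula to a $C^2$ function that equals $\dist(\cdot,\cM)^2$ near $\cM$. At all sufficiently late times,
\begin{equation}\label{e:R}
dR=\bigl(-aR+y\cdot f+\sigma^2n+o(1)\bigr)\,du+dM,\qquad dM=\frac{2\sigma}{\sqrt\tau}\,y\cdot dB_t .
\end{equation}
Here $d\langle M\rangle=4\sigma^2R\,du$. All these $o(1)$ terms are bounded by a deterministic function of $\tau+\dist(X_t,\cM)$ that tends to zero with its argument. Since $R\ge0$, we deduce from~\eqref{e:mart} that, for every $\eta>0$,
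\begin{equation}\label{e:budget}
\int_0^u(aR-y\cdot f)\,du'\le\sigma^2nu+\eta\int_0^u(1+R)\,du'+O(1).
\end{equation}

Suppose now that $b<a$. The integrand on the left is at least $(a-b)R-o(1+R)$, so
\begin{equation}\label{e:Ravg}
\limsup_{u\to\infty}\frac1u\int_0^uR\,du'\le\frac{\sigma^2n}{a-b}.
\end{equation}
In particular $\cE(X)<\infty$, and Lemma~\ref{l:energy} gives
\begin{equation}\label{e:mod}
|X_T-X_t|=O(\sqrt{\tau u}).
\end{equation}
Let $\theta=a-\sqrt{a^2-b^2}$, so that $b^2+\theta^2=2a\theta$ and $\Delta=\theta n/2$. Split $f=f^\parallel+f^\perp$ into its tangential and normal parts at $\pi(X_t)$. As $y$ is normal, $|f^\perp|^2\ge2\theta\,y\cdot f-\theta^2R$. Hence
\[
|f^\parallel|^2\le b^2R-|f^\perp|^2+o(1+R)\le2\theta(aR-y\cdot f)+o(1+R).
\]
With~\eqref{e:budget} and~\eqref{e:Ravg}, this proves
\begin{equation}\label{e:tan}
\limsup_{u\to\infty}\frac1u\int_0^u|f^\parallel|^2\,du'\le4\sigma^2\Delta .
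\end{equation}

\subsection{Proof of Theorem~\ref{t:manifold}}

\begin{proof}[Proof of the first assertion]
For $z\in\cM$, the process $P_zX$ takes values in an $m$-dimensional space, and its drift $g$ satisfies
\[
2\sqrt\tau\,|g|=|P_z(f-\gamma y)|\le|f^\parallel|+C|z-\pi(X_t)|(1+|y|)
\]
at late times. By~\eqref{e:Ravg} and~\eqref{e:tan}, we get $\cE(P_zX)^{1/2}\le\Delta^{1/2}+C|z-X_T|$. Let $\mu(E)>0$. Almost surely on $\{X_T\in E\}$, Lemma~\ref{l:energy} gives
\[
\dim_HE\ge\dim_HP_zE\ge m-\cE(P_zX)
\]
for all $z$ in a countable dense subset of $\cM$. Letting $z\to X_T$ shows that $\dim_HE\ge m-\Delta$.

It remains to exclude atoms. For small $\tau$, the drift in~\eqref{e:R} is at most $C-cR$ in a fixed thin neighborhood of $\cM$. Start the process at time $t$ from a point $x$ with $\dist(x,\cM)\le\sqrt\tau$, and kill it when it leaves this neighborhood. The expectation of $R$ then stays bounded. Since $|S|\le C(1+|y|)/\sqrt\tau$ there, the maximal displacement before the killing has expectation at most $C\sqrt\tau$. Leaving the neighborhood requires a displacement of order one. So there is $C_1$ such that, for small $\tau$,
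\begin{equation}\label{e:stay}
\P\bigl(|X_T-x|\le C_1\sqrt\tau\bigm|X_t=x\bigr)\ge\tfrac12\qquad\text{if }\dist(x,\cM)\le\sqrt\tau .
\end{equation}

Fix $z\in\cM$ and $R_0>\sigma^2n/(a-b)$. Suppose that $\tau$ is small and $R\le R_0$ at time $t$. Since $m\ge1$, there is $z'\in\cM$ with $|z'-z|\ge(C_1+2)\sqrt\tau$ and $|z'-X_t|\le C_2\sqrt\tau$. During $[t,t+\tau/2]$, the drift is at most $C/\sqrt\tau$ in the ball $B(X_t,(C_2+2)\sqrt\tau)$. By Brownian scaling and the Girsanov theorem, with probability at least some $c_1>0$ the process stays in this ball and lies within $\sqrt{\tau/2}$ of $z'$ at time $t+\tau/2$. Applying~\eqref{e:stay} at that time gives
\[
\P(X_T=z\mid\cF_t)\le1-c_1/2 .
\]
By~\eqref{e:Ravg}, almost surely $R\le R_0$ at rational times arbitrarily close to $T$. L\'evy's zero--one law now gives $\P(X_T=z)=0$.
\end{proof}

\begin{proof}[Proof of the second and third assertions]
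If $\Delta>m$, Lemma~\ref{l:steer} with $k=m$ and $\eps=1-m/\Delta$ gives the exponential bound. For $\Delta>2m$ this bound is at most a constant, which also gives the first bound. For $\Delta\le2m$, take $\eps^2=C'\log(2m)/\Delta$ with a large $C'=C'(\gamma)$. If $\eps<1$, apply the lemma with $k=\min\{m,\lfloor(1-\eps)\Delta\rfloor\}$. If $\eps\ge1$, the trivial bound $\udim\mu\le m$ suffices. The third assertion is Lemma~\ref{l:atoms}.
\end{proof}

\section{Time steps with a fixed ratio}\label{s:fixed}

We use a discrete counterpart of Lemma~\ref{l:energy}, which is proved in Section~\ref{s:energy}.

\begin{lemma}\label{l:denergy}
Let $W_{j+1}=W_j+\sqrt{\tau_j}(g_j+\varsigma\xi_{j+1})$ in $\R^m$, where $\varsigma>0$, $g_j$ is adapted, and $\xi_{j+1}$ is a standard Gaussian independent of the past. Fix $p>0$ and $E\subseteq\R^m$. If, with positive probability,
\[
\limsup_{J\to\infty}\frac1J\sum_{j<J}|g_j|^2\le\varsigma^2p\qquad\text{and}\qquad\lim_{j\to\infty}W_j\in E,
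\]
then $\dim_HE\ge m-m\log(1+p/m)/\log(1/\alpha)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
Put $\varsigma^2=\sigma^2(1-\alpha)$ and $\zeta_j=\zeta_{\tau_j}(\hat X_j)$. The drift of the $j$th step differs from $(1-\beta)(\zeta_j-\hat X_j)$ by at most $\bar\delta|\zeta_j-\hat X_j|$.

\textbf{Step 1. Approach to the manifold.} By Lemma~\ref{l:F},
\[
F_{\alpha\tau}(x+h)\le F_\tau(x)+|x+h-\zeta_\tau(x)|^2-|x-\zeta_\tau(x)|^2 .
\]
It follows that
\[
\E F_{\tau_{j+1}}(\hat X_{j+1})\le\E F_{\tau_j}(\hat X_j)-\bigl(1-(|\beta|+\bar\delta)^2\bigr)\E|\hat X_j-\zeta_j|^2+d\varsigma^2\tau_j ,
\]
so $\sum_j\E|\hat X_j-\zeta_j|^2<\infty$. Next, $\tr\Sigma=2\tau\nabla\cdot\zeta$, and $\zeta$ is bounded. Gaussian integration by parts in $\xi_j$ therefore gives
\[
\E\tr\Sigma_{\tau_j}(\hat X_j)=\frac{2\tau_j}{\varsigma\sqrt{\tau_{j-1}}}\,\E[\zeta_j\cdot\xi_j]\le C\sqrt{\tau_j}.
\]
Since $\dist(\cdot,\cM)^2\le Q$, we conclude that $\dist(\hat X_j,\cM)\to0$ almost surely.

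\textbf{Step 2. The tangential energy.} Let $y_j=(\hat X_j-\pi(\hat X_j))/\sqrt{\tau_j}$ and $R_j=|y_j|^2$. By Lemma~\ref{l:tube},
\[
\hat X_{j+1}-\pi(\hat X_j)=\sqrt{\tau_j}\,(\beta y_j+f_j+\varsigma\xi_{j+1}),\qquad |f_j|\le\bar\delta|y_j|+o(1),
\]
with $f_j$ adapted. Taking normal parts at $\pi(\hat X_j)$ and using~\eqref{e:geom}, we find
\[
\alpha R_{j+1}\le|\beta y_j+f_j^\perp+\varsigma\xi_{j+1}^\perp|^2+o(1+R_j+|\xi_{j+1}|^2).
\]
We sum over $j$. The variables $|\xi_{j+1}^\perp|^2$ are independent with law $\chi^2_n$. The cross terms form a martingale with conditionally Gaussian increments, for which~\eqref{e:mart} holds with the same proof. Thus, for every $\eta>0$,
\begin{equation}\label{e:dbudget}
\sum_{j<J}\bigl(\alpha R_j-|\beta y_j+f_j^\perp|^2\bigr)\le\varsigma^2nJ+\eta\sum_{j<J}(1+R_j)+O(1).
\end{equation}
As $|\beta|+\bar\delta<\sqrt\alpha$, this implies $\sum_{j<J}R_j=O(J)$. Hence $|\hat X_{j+1}-\hat X_j|=O(\sqrt{j\tau_j})$, and the iterates converge. The definition of $\Theta$ gives
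\[
|f_j^\parallel|^2\le\Theta\bigl(\alpha R_j-|\beta y_j+f_j^\perp|^2\bigr)+o(1+R_j).
\]
To see this, change $f_j$ by $o(1)$ so that $|f_j|\le\bar\delta|y_j|$, and write $|f_j^\perp|=x|y_j|$. By~\eqref{e:dbudget}, it follows that $\limsup J^{-1}\sum_{j<J}|f_j^\parallel|^2\le\varsigma^2n\Theta$.

\textbf{Step 3. The dimension.} Let $\mu_\alpha(E)>0$ and $p>n\Theta$. For $z\in\cM$, the process $W_j=P_z\hat X_j$ has $|g_j|\le|f_j^\parallel|+C|z-\pi(\hat X_j)|(1+|y_j|)$ for large $j$. Its mean squared drift is therefore asymptotically at most $\varsigma^2p$ when $z$ is close enough to $\lim\hat X_j$. So Lemma~\ref{l:denergy} applies to $P_zE$ for some $z$ in a countable dense subset of $\cM$. Letting $p\to n\Theta$ proves~\eqref{e:fixed}.

Finally, let $\gamma=\gamma_*$ and $\alpha>\delta^2$. Then $\beta>0$ and $\beta+\bar\delta=1-(1-\alpha)/(1+\delta)<\sqrt\alpha$. The number $\Theta_*=\frac{(1-\alpha)\delta^2}{\alpha(1-\delta^2)}$ is less than one and satisfies
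\[
\Theta_*\bigl(\alpha-(\beta+x)^2\bigr)-(\bar\delta^2-x^2)=(1-\Theta_*)(x-\delta\bar\delta)^2 .
\]
Thus $\Theta=\Theta_*$, and $1+n\Theta_*/m<1/\alpha$ is equivalent to $\delta^2<m/d$.
\end{proof}

\section{The smoothed distance: the proofs of Lemmas~\ref{l:F}, \ref{l:conv} and~\ref{l:tube}}\label{s:soft}

\begin{proof}[Proof of Lemma~\ref{l:F}]
The identities in~\eqref{e:Fid} follow by differentiating under the integral, and $\dist(x,\cM)^2\le Q$ because $\nu$ is supported on $\cM$. By the definition of $\nu$,
\[
\int e^{|x-z|^2/(4\tau)}\,\nu(dz)=e^{F/(4\tau)} .
\]
Jensen's inequality gives $Q\le F$. Markov's inequality gives $\nu(|x-z|^2>F+4\tau v)\le e^{-v}$, and hence $\int|x-z|^3\,d\nu\le C(\tau G)^{3/2}$. The bounds~\eqref{e:sder} now follow from $2\tau s=\zeta-x$, from $\|\Sigma\|\le Q$, and from $4\tau^2\partial_\tau\zeta=\operatorname{Cov}_\nu(z-x,|x-z|^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:conv}]
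By~\eqref{e:Fid} and $S\cdot s\ge(1-\delta)|s|^2$, the drift of $F_\tau(X_t)$ is at most
\[
\sigma^2d-\frac1\tau\Bigl((F-Q)+\gamma(1-\delta)|X_t-\zeta|^2+\frac{\sigma^2}2\tr\Sigma\Bigr)\le\sigma^2d-\frac{\kappa F}\tau,
\]
where $\kappa=\min\{1/2,\gamma(1-\delta),\sigma^2/2\}$. Therefore $\tau^{-\kappa}(F_\tau(X_t)+2\sigma^2\tau d)$ is a nonnegative supermartingale, and $F_\tau(X_t)=O(\tau^\kappa)$ almost surely. This bounds the distance to $\cM$. Since $|S|\le\sqrt F/\tau$, it also shows that the drift of $X$ is integrable, so $X$ converges. For $t'>t$ and $\tau'=T-t'$, the supermartingale property gives
\[
\E\bigl[\,|S_{t'}|\bigm|\cF_t\bigr]\le\frac C{\tau'}\Bigl(\frac{\tau'}\tau\Bigr)^{\kappa/2}\sqrt{F_\tau(X_t)+\tau}.
\]
Integrating in $t'$ and adding the Brownian increment proves~\eqref{e:disp}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tube}]
We must show that $\zeta_\tau(x)-\pi(x)=o(\sqrt\tau)$. Take a sequence with $\tau_i+\dist(x_i,\cM)\to0$. By compactness we may assume that $z_i=\pi(x_i)$ converges to some $z_\infty$. Since $x_i-z_i$ is normal at $z_i$,~\eqref{e:geom} gives
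\[
|x_i-z|^2-|x_i-z_i|^2=(1+o(1))|z-z_i|^2\qquad\text{uniformly in }z\in\cM .
\]
Let $\lambda_i$ be the image of $\tau_i^{-m/2}\rho_0$ under $z\mapsto v=(z-z_i)/\sqrt{\tau_i}$. Then $(\zeta_{\tau_i}(x_i)-z_i)/\sqrt{\tau_i}$ is the mean of the probability measure proportional to $e^{-(1+o(1))|v|^2/4}\lambda_i(dv)$. By~(M), we have $\lambda_i(B(0,r))\le Cr^m$, and $\lambda_i$ converges vaguely to a positive multiple of Lebesgue measure on $T_{z_\infty}\cM$. The means therefore converge to the mean of a centered Gaussian, which is zero.
\end{proof}

\section{Energy and dimension: the proofs of Lemmas~\ref{l:energy} and~\ref{l:denergy}}\label{s:energy}

Both proofs use the same test function. Let $E\subseteq\R^k$ and $D>\dim_HE$. Taking the union of a sequence of finer and finer covers, we find balls $B(c_i,r_i)$ with $\sum_ir_i^D<\infty$ such that every point of $E$ lies in arbitrarily small balls of the family. For $v>0$, set
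\[
h_v(x)=\sum_ir_i^D\,\phi_{v+r_i^2}(x-c_i).
\]
This function is smooth, bounded and positive, and $h_{v+v'}=h_v*\phi_{v'}$. Moreover,
\begin{equation}\label{e:hlower}
h_v(x)\ge c\,r_i^{D-k}\qquad\text{if }v\le r_i^2\text{ and }|x-c_i|\le2r_i .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:energy}]
We work on the event $\cE=\cE(W)<\infty$. By the Cauchy--Schwarz inequality, the integral of $|g|$ over $[T-2^{-l}\tau,T-2^{-l-1}\tau]$ is $O(\sqrt{2^{-l}\tau(u+l)})$. Summing over $l\ge0$, and applying the law of the iterated logarithm to $B_T-B_t$, gives the first claim.

Fix $\eta\in(0,1)$ and let $\psi=\nabla\log h_{\sigma^2\tau}(W_t)$. It\^o's formula gives
\[
d\log h_{\sigma^2\tau}(W_t)=\Bigl(g\cdot\psi-\frac{\sigma^2}2|\psi|^2\Bigr)dt+\sigma\psi\cdot dB_t .
\]
The drift is at most $|g|^2/(2(1-\eta)\sigma^2)-\eta\sigma^2|\psi|^2/2$. By~\eqref{e:mart},
\[
\log h_{\sigma^2\tau}(W_t)\le\frac{\cE+o(1)}{2(1-\eta)}\,u .
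\]
Suppose that $W_T\in B(c_i,r_i)$ with $r_i$ small, and take $\tau=r_i^{2+\eta}$. The first claim shows that~\eqref{e:hlower} applies at $x=W_t$. Letting $r_i\to0$, we obtain $k-D\le(2+\eta)\cE/(2(1-\eta))$. Now let $\eta\to0$ and $D\to\dim_HE$ along sequences.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:denergy}]
We compare $W$ with a centered Gaussian walk whose step variances are larger by the factor $q=1+p/m$. The likelihood ratio $\cZ_J$ of the first $J$ steps is given by
\[
\log\cZ_J=\sum_{j<J}\Bigl(\frac m2\log q+\frac{|g_j+\varsigma\xi_{j+1}|^2}{2q\varsigma^2}-\frac{|\xi_{j+1}|^2}2\Bigr).
\]
With $v_J=q\varsigma^2\sum_{j\ge J}\tau_j$, the process $h_{v_J}(W_J)/\cZ_J$ is a positive martingale, and so it is almost surely bounded. On the event in the statement, the cross terms $g_j\cdot\xi_{j+1}$ sum to $o(J)$. The law of large numbers then gives
\[
\log h_{v_J}(W_J)\le\log\cZ_J+O(1)\le\frac{mJ}2\log q+o(J).
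\]
On the same event, $|W_J-\lim W_j|=O(\sqrt{J\tau_J})$. If the limit lies in $B(c_i,r_i)$ with $r_i$ small, we apply~\eqref{e:hlower} at the first $J$ with $\tau_J\le r_i^{2+\eta}$. This gives $m-D\le(1+\eta/2)\,m\log q/\log(1/\alpha)$, and the lemma follows.
\end{proof}

\section{Steering the samples: the proofs of Lemmas~\ref{l:steer} and~\ref{l:atoms}}\label{s:steer}

\subsection{Two tools}

It suffices to construct controlled processes, because of the following fact.

\begin{lemma}\label{l:mimic}
For every controlled process $X$, there is a $\delta$-accurate score for which the output of~\eqref{e:sde}, started from the law of $X_0$, has the law of $X_T$.
\end{lemma}

\begin{proof}
The mimicking theorem~\cite[Corollary~3.7]{BS} gives the following. If $dX=g\,dt+\sigma\,dB$ with $g$ adapted and $\E\int_0^t|g|<\infty$ for each $t$, then the equation with the drift $\bar g(t,x)=\E[g_t\mid X_t=x]$ has a weak solution with the same one-time marginals as $X$. In our case the integrability holds for $t<T$, since the drift grows at most linearly. Set $\hat s_{T-t}(x)=\E[S_t\mid X_t=x]$. Balls are convex, so~\eqref{e:rel} holds outside a set that is null for $dt\,\P(X_t\in dx)$. On that set, and for $\tau>T$, we put $\hat s=s$. By uniqueness in law,~\eqref{e:sde} has the marginals of $X$. Both processes converge, so their limits have the same law.
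\end{proof}

We call a solution of $dw=-\frac12w\,du+dW_u$, with $W$ a standard Brownian motion, a \emph{standard Ornstein--Uhlenbeck process}.

\begin{lemma}\label{l:OU}
Let $w$ be a standard Ornstein--Uhlenbeck process in $\R^k$, and let $\eps\in(0,1)$ and $L>0$.
\begin{enumerate}
\item If $|w_0|\le2$ and $k\le(1-\eps)A$, then $\P(\sup_{[0,L]}|w|^2\ge A)\le(3+AL)e^{-\eps^2A/8}$.
\item If $w$ is stationary, then $\P(\inf_{[0,L]}|w|^2\le(1-\eps)k)\le(1+L)e^{-\eps^2k/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The drift of $e^{p|w|^2}$ is $p\,(k-(1-2p)|w|^2)\,e^{p|w|^2}$. For the first claim take $p=\eps/4$. The drift is then at most $pke^{pk/(1-2p)}\le Ae^{p(1-\eps/2)A}$, and the initial value is at most $3$. For the second take $p=-\eps/4$. Both the drift and the initial mean $(1-2p)^{-k/2}$ are then at most $e^{pk/(1-2p)}\le e^{p(1-\eps/2)k}$. In each case, optional stopping at the hitting time gives the result.
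\end{proof}

\subsection{The steering rule}

We keep the notation of Section~\ref{s:manifold}. Fix $\theta\in(0,b)$, $L>0$ and an integer $1\le k\le m$. Let
\[
\tau_j=Te^{-jL},\qquad t_j=T-\tau_j,\qquad r_j=\sigma\sqrt{\tau_j},
\]
and call $[t_j,t_{j+1}]$ the $j$th \emph{block}. Let $\cN_j$ be a maximal $r_j$-separated subset of $\cM$. For each point $z$ of these nets, fix a $k$-dimensional subspace of $T_z\cM$, and let $\Pi_z$ be the orthogonal projection onto it. Let $z_j$ be a point of $\cN_j$ nearest to $\pi(X_{t_j})$.

Our processes switch between two modes. When \emph{idle}, they use $S=(1-\theta/\gamma)s$, which is allowed since $\theta/\gamma<\delta$. When \emph{steering toward $z$}, they use
\[
S=\Bigl(1-\frac\theta\gamma\Bigr)(I-\Pi_z)s-\frac{w}{\gamma\sqrt\tau},\qquad w=\frac{\Pi_z(X_t-z)}{\sqrt\tau}.
\]
Steering begins only at a time $t_j$, with $z=z_j$. It always stops as soon as $|S-s|\ge\delta|s|$, in which case we say that \emph{the budget is exhausted}. Both modes have smooth coefficients, so these rules define a controlled process.

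During steering, $w/\sigma$ is exactly a standard Ornstein--Uhlenbeck process in the time $u$. For large $j$ it starts from $|w|\le2\sigma$, because~\eqref{e:geom} gives $|P_{z_j}(X_{t_j}-z_j)|\le r_j(1+C\dist(X_{t_j},\cM))$. In both constructions we will check that
\begin{equation}\label{e:leak}
(1+|w|)\,|P_zy|\to0\qquad\text{along the steering times.}
\end{equation}
Put $w=0$ at idle times. Then~\eqref{e:leak} implies $f=\theta y-2w+o(1)$ and $y\cdot w=o(1)$, and~\eqref{e:R} becomes
\begin{equation}\label{e:R2}
dR=\bigl((\theta-a)R+\sigma^2n+o(1+|y|)\bigr)\,du+dM .
\end{equation}
We also have $2\sqrt\tau\gamma|S-s|=|\theta y-2w|+o(1)$ and $2\sqrt\tau\gamma\delta|s|=b|y|+o(1)$. So, for any fixed $c'>0$, the budget is not exhausted at any sufficiently late time at which
\begin{equation}\label{e:room}
(b^2-\theta^2)R-4|w|^2\ge c'(1+R).
\end{equation}

\subsection{Loss of dimension (Lemma~\ref{l:steer})}

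\begin{proof}[Proof of Lemma~\ref{l:steer}]
In this proof, $c$ and $C$ depend only on $\gamma$. We may assume that $k\ge1$ and that $\eps^2\Delta$ exceeds a large constant depending on $\gamma$, since otherwise the bound $\udim\mu\le m$ suffices. As $\Delta\le\gamma n/2$, we may then assume that $\eps n\ge10$.

Take $\theta=a-\sqrt{a^2-b^2}$ and $\bar R=\sigma^2n/(a-\theta)$, so that $(b^2-\theta^2)\bar R=4\sigma^2\Delta$. The block length $L\ge2$ will be chosen at the end. In the $j$th block, steer toward $z_j$ until the budget is exhausted or
\begin{equation}\label{e:stop}
|w|^2\ge(1-\eps/2)\sigma^2\Delta ,
\end{equation}
and remain idle for the rest of the block. The block is \emph{good} if neither event occurs in it. By~\eqref{e:mod}, throughout the $j$th block we have $|X_t-z_j|=O(\sqrt{\tau u})$ and $|y|=O(\sqrt u)$. Hence $P_{z_j}y\to0$ in both modes, by~\eqref{e:geom}, and~\eqref{e:leak} holds.

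\textbf{Step 1. Most blocks are good.} Since $n\ge3$, the manifold is polar for Brownian motion. By the Girsanov theorem, $y\ne0$ for $0<t<T$. Equation~\eqref{e:R2} then gives, at late times,
\[
d|y|=\Bigl(\frac{\sigma^2(n-1)+o(1)}{2|y|}-\frac{a-\theta}2|y|+o(1)\Bigr)du+\sigma\,d\tilde B_u ,
\]
where $d\tilde B=y\cdot dB/(|y|\sqrt\tau)$ defines a Brownian motion in the time $u$. Let $\varrho$ be a stationary solution of
\[
d\varrho=\Bigl(\frac{\sigma^2(n-2)}{2\varrho}-\frac{a-\theta}2\varrho\Bigr)du+\sigma\,d\tilde B_u .
\]
At late times with $\varrho>|y|$, the derivative of $\varrho-|y|$ is at most $-\frac{a-\theta}2(\varrho-|y|)+o(1)$. Therefore $\limsup(\varrho-|y|)\le0$.

The process $n\varrho^2/\bar R$ has the law of the squared norm of a stationary standard Ornstein--Uhlenbeck process in $\R^{n-1}$, run at speed $a-\theta\le\gamma$. Also, $(1-\eps/5)n\le(1-\eps/10)(n-1)$. By Lemma~\ref{l:OU} and the ergodic theorem, the blocks in which $\varrho^2\le(1-\eps/5)\bar R$ at some time have density at most $CLe^{-c\eps^2n}$. In every other late block, $R\ge(1-\eps/4)\bar R$. There~\eqref{e:room} holds for as long as we steer, so the budget is not exhausted.

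Next, $k\le(1-\eps/2)^2\Delta$. By Lemma~\ref{l:OU}, a block that starts with $|w|\le2\sigma$ reaches~\eqref{e:stop} with conditional probability at most $C\Delta Le^{-c\eps^2\Delta}$. By the law of large numbers for bounded martingale differences, the same quantity bounds the upper density of such blocks. Altogether, almost surely the blocks that are not good have upper density at most
\[
p=C\Delta Le^{-c_0\eps^2\Delta},\qquad c_0=c_0(\gamma)>0 .
\]

\textbf{Step 2. Good blocks constrain the limit.} In the $i$th block, $|P_{z_i}\gamma S|\le(\sigma\sqrt\Delta+o(1))/\sqrt\tau$. Hence~\eqref{e:geom} gives
\[
|\pi(X_{t_{i+1}})-\pi(X_{t_i})|\le\bigl(2\sqrt\Delta+Z_i+o(1)\bigr)r_i,\qquad Z_i=\frac{|P_{z_i}(B_{t_{i+1}}-B_{t_i})|}{\sqrt{\tau_i}} .
\]
The $Z_i$ are independent and identically distributed, with mean at most $\sqrt m$. Since $r_{i+1}\le r_i/2$,
\[
H_j:=\frac{|X_T-\pi(X_{t_j})|}{r_j}\le\sum_{i\ge j}2^{j-i}\bigl(2\sqrt\Delta+Z_i+o(1)\bigr).
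\]
The law of large numbers gives $\limsup J^{-1}\sum_{j<J}H_j\le6\sqrt{m+\Delta}$. Put $H=L\sqrt{m+\Delta}$. The indices $j$ with $H_j>H$ then have upper density at most $6/L$.

Suppose that $j$ is large, the $j$th block is good, and $H_j,H_{j+1}\le H$. Then $|X_T-z_j|\le2Hr_j$. At the end of the block, $|w|\le\sigma\sqrt\Delta$ and $\Pi_{z_j}y=o(1)$, so
\[
|\Pi_{z_j}(X_T-z_j)|\le\bigl(\sqrt\Delta+o(1)+H\bigr)r_{j+1}\le2Hr_{j+1}.
\]
Consequently, outside a set of indices $j$ of upper density at most $p'=p+12/L$, the limit $X_T$ belongs to the deterministic set
\[
E_j=\bigcup_{z\in\cN_j}\bigl\{x\in\cM:\ |x-z|\le2Hr_j,\ |\Pi_z(x-z)|\le2Hr_{j+1}\bigr\}.
\]
Let $E$ be the set of all points of $\cM$ with this property. We have shown that $X_T\in E$ almost surely.

\textbf{Step 3. The dimension of $E$.} Let $q=r_j/r_{j+1}=e^{L/2}$, and consider closed balls centered on $\cM$. For large $j$ and all $z\in\cM$, the map $P_z$ is $2$-bi-Lipschitz on $\cM\cap B(z,10Hr_j)$. Thus a ball of radius $r_j$ meets at most $(CH)^m$ of the pieces of $E_j$. Each piece projects into a box with $k$ sides of length $4Hr_{j+1}$ and $m-k$ sides of length $4Hr_j$. Divide these boxes into cubes of side $r_{j+1}/(2\sqrt m)$. With $A=(CH)^{3m}$, the part of $E_j$ in a ball of radius $r_j$ is then covered by $Aq^{m-k}$ balls of radius $r_{j+1}$. Likewise, the part of $\cM$ in that ball is covered by $Aq^m$ such balls.

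Fix $p''>p'$. For all large $J$, a given point of $E$ has at most $p''J$ exceptional indices below $J$. There are at most $2^J$ possible sets of such indices. Iterating the two covering bounds, we cover all points with at most $p''J$ exceptional indices by $O((2Aq^{m-k+kp''})^J)$ balls of radius $r_J$. It follows that
\[
\dim_HE\le m-k+kp'+\frac{2\log(2A)}L .
\]
Choose $L=e^{c_0\eps^2\Delta/2}$. Then $p'\le C\Delta/L$ and $\log(2A)\le Cm(m+\Delta)$, so $\dim_HE\le m-k+C(m+\Delta)^2/L$. Lemma~\ref{l:mimic} completes the proof.
\end{proof}

\subsection{Atomic output (Lemma~\ref{l:atoms})}

When $b>a$, the rescaled distance $|y|$ can be made to grow exponentially. The budget then becomes large enough to steer forever.

\begin{proof}[Proof of Lemma~\ref{l:atoms}]
Take $\theta\in(\max\{a,0\},b)$, $L=1$ and $k=m$, so that $\Pi_z=P_z$. By~\eqref{e:geom}, there is $r_*>0$ such that
\begin{equation}\label{e:graph}
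|\pi(x)-z|\le2|P_z(x-z)|\qquad\text{for }z\in\cM,\ |x-z|\le r_* .
\end{equation}
Whenever the process is idle at a time $t_j$, it begins an \emph{attempt} to steer toward $z_j$. The attempt continues, across blocks, until the budget is exhausted, or $|w|\ge u$, or $|X_t-z_j|\ge r_*$. If an attempt never ends, then~\eqref{e:graph} gives $|\pi(X_t)-z_j|\le2u\sqrt\tau$, and so $X_T=z_j$. Since $\bigcup_j\cN_j$ is countable, it is enough by Lemma~\ref{l:mimic} to show that almost surely only finitely many attempts end.

During an attempt toward $z$, inequalities~\eqref{e:geom} and~\eqref{e:graph} give $|P_zy|\le Cu\dist(X_t,\cM)$. By Lemma~\ref{l:conv}, condition~\eqref{e:leak} holds. Put $A=4\sigma^2/(\theta-a)$. By~\eqref{e:R2}, the drift of $\log(A+R)$ in the time $u$ equals
\[
\frac{(\theta-a)R+\sigma^2n}{A+R}-\frac{2\sigma^2R}{(A+R)^2}+o(1)\ge\frac{(\theta-a)R/2+\sigma^2n}{A+R}+o(1).
\]
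This is eventually bounded below by a positive constant, while the martingale part has quadratic variation $O(u)$. Hence $R\ge e^{cu}$ at late times, for some $c>0$. As $|w|\le u$, condition~\eqref{e:room} holds, and late attempts never exhaust the budget. They never reach $|X_t-z_j|\ge r_*$ either, because $X_t$ and $z_j$ both tend to $X_T$.

Finally, consider an attempt that begins at $u=j$ with $|w|\le2\sigma$. For large $j$, Lemma~\ref{l:OU} bounds the probability that it ever reaches $|w|\ge u$ by $C\sum_{i\ge j}i^3e^{-ci^2}$. This is summable in $j$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\end{document}
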